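# Coexistence states of an age-structured cross-diffusion system: a short proof via Schauder's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walker proved that a parabolic predator–prey system with cross-diffusion and nonlocal initial conditions has an unbounded continuum of coexistence states. His proof uses global bifurcation theory for Fredholm maps. We reduce the system to one equation $u=\|u\|\Phi(u)$ with $\Phi$ compact. The full theorem then follows from Schauder's fixed point theorem and the implicit function theorem. The method also gives Walker's two companion theorems and strengthens one of them.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, $0<a_m<\infty$, $Q=(0,a_m)\times\Omega$ and $q>n+2$. Let $b\in L_\infty(0,a_m)$ be nonnegative and positive near $a_m$. Assume $\int_0^{a_m}b(a)e^{-\sigma_1a}\,da=1$, where $\sigma_1$ is the first Dirichlet eigenvalue of $-\Delta$. Put
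$$
Bz=\int_0^{a_m}b(a)z(a)\,da,\qquad
\mathbb W=L_q\big(0,a_m;W^2_{q,D}(\Omega)\big)\cap W^1_q\big(0,a_m;L_q(\Omega)\big),
$$
where $D$ indicates zero boundary values. We give $\mathbb W$ the equivalent norm $\|z\|=(\int_Q|\partial_az|^q+|\Delta z|^q)^{1/q}$, which is $C^1$ away from $0$. The cone of nonnegative functions is $\mathbb W_+$, and its nonzero elements are called *positive*.

Given $\alpha_1,\alpha_2,\beta_1,\beta_2>0$ and $\gamma\ge0$, we seek $u,v\in\mathbb W_+$ with
$$
\partial_au-\Delta\big((1+\gamma v)u\big)=-\alpha_1u^2-\alpha_2uv,\qquad u(0)=\eta Bu,\tag{1}
$$
$$
\partial_av-\Delta v=-\beta_1v^2+\beta_2uv,\qquad v(0)=\xi Bv.\tag{2}
$$
A *coexistence state* is a solution with $u$ and $v$ both positive. For $\eta>1$ and $\xi>1$, respectively, there are unique solutions $(u_\eta,0)$ and $(0,v_\xi)$ with $u_\eta$ and $v_\xi$ positive. This is proved in [W1] and again in Lemma 3 below.

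**Theorem 1** (Walker [W2, Theorem 2.2]). *Fix $\xi>1$, and let $\mathcal S\subset\mathbb R\times\mathbb W\times\mathbb W$ be the set of coexistence states $(\eta,u,v)$. There is a point $p=(\eta_0(\xi),0,v_\xi)$ with the following properties.*

1. *$\overline{\mathcal S}=\mathcal S\cup\{p\}$, and $\eta>0$ on this set. In particular, coexistence states bifurcate from no other point of the branches $\{(\eta,0,v_\xi)\}$ and $\{(\eta,u_\eta,0)\}$.*
2. *The connected component of $p$ in $\overline{\mathcal S}$ is unbounded. In fact, $\|u\|$ is unbounded on it.*
3. *Near $p$, the set $\overline{\mathcal S}$ is a $C^1$ arc with endpoint $p$.*

This is slightly more precise than the statement in [W2], which gives a continuous arc and does not say which variable is unbounded.

### Previous proofs

For $\gamma=0$, Walker [W1] used Rabinowitz's global alternative [R]. For $\gamma>0$, the cross-diffusion term destroys the compactness of the usual fixed point formulation. The proof in [W2] therefore uses the unilateral bifurcation theorem of Shi and Wang [SW], which rests on a degree for Fredholm maps [PR]. Besides the one-species theory of [W1], that proof needs:

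- a regularity bootstrap, to make bounded sets of solutions relatively compact;
- a proof that the linearized system is Fredholm of index zero at every point;
- a kernel computation and a transversality condition;
- the exclusion of three of four global alternatives.

I know of no other proof. Later work on quasilinear problems of this type [W3] also relies on [SW]; see also the survey [W4].

### What is new

The proof below needs none of these four steps, no bifurcation theorem and no degree theory. It assumes no result from [W1] or [W2].

For given $u\ge0$, equation (2) has a unique positive solution $V(u)$. Since $u$ enters (2) only as a zero-order coefficient, $V$ is continuous from the *uniform* norm to $\mathbb W$. This restores compactness. Equation (1) then says that $u$ is a positive eigenfunction, with eigenvalue $\eta$, of a linear problem depending on $u$. If $\Phi(u)$ is the normalized positive eigenfunction of that problem, the system becomes
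$$u=\|u\|\,\Phi(u).$$
The parameter $\eta$ has disappeared, and the branch $\{(\eta,0,v_\xi)\}$ has collapsed to the point $u=0$. No bifurcation is left to analyse.

Sections 2–4 prove Theorem 1. Section 5 derives the other two theorems of [W2]. For $\xi<1$ it removes an alternative left open there and confirms a conjecture of [W1]. Theorem numbers refer to the arXiv versions.

Several ingredients have precedents. Eliminating one species is a device used for elliptic systems by Blat and Brown [BB]. Calsina and Farkas [CF] combine normalized eigenvectors with Schauder's theorem to find steady states. Lemma 1 and the uniqueness argument and bound in Lemma 3 adapt arguments of [W1]. The global part of Lemma 2 is a case of Leray–Schauder continuation (see [R]); its direct proof adapts an idea of Solan and Solan [SS].

## 2. Standard tools

**Embeddings** [LSU, Ch. II, §3]. Let $E=W^{2-2/q}_{q,D}(\Omega)$. Then $\mathbb W\hookrightarrow C([0,a_m],E)$ and $E\hookrightarrow C^1(\overline\Omega)$. For some $\theta\in(0,1)$, the $C^\theta(\overline Q)$ norms of $z$ and $\nabla z$ are bounded by $C\|z\|$. In particular, $\mathbb W\hookrightarrow C(\overline Q)$ is compact.

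Since $B:\mathbb W\to W^2_{q,D}(\Omega)$ is bounded, $B:\mathbb W\to E$ is compact, and interpolation gives
$$\|Bz\|_E\le C\|z\|^{1-1/q}\|z\|_\infty^{1/q}.\tag{3}$$
We write $y\gg0$ if $y$ is interior to the positive cone of $E$. This means $y>0$ in $\Omega$ and $\partial_\nu y<0$ on $\partial\Omega$.

**Linear parabolic equations.** Let $\mathcal A$ be the set of operators
$$L=\partial_a-d\Delta+c\cdot\nabla+h,\qquad d,c_i\in C^\theta(\overline Q),\quad \min d>0,\quad h\in L_q(Q).$$
We regard it as an open subset of the Banach space of coefficients, and put $|L|=\|d\|_{C^\theta}+\|1/d\|_\infty+\|c\|_{C^\theta}+\|h\|_q$. Every $L\in\mathcal A$ has two properties.

**(E)** The map $z\mapsto(Lz,z(0))$ is an isomorphism $\mathbb W\to L_q(Q)\times E$. Its inverse $S_L$ is bounded in terms of $|L|$.

**(P)** If $z\in\mathbb W$, $Lz\ge0$ and $z(0)\ge0$, then $z\ge0$. If also $z(a_0)\ne0$, then $z(a)\gg0$ for $a>a_0$. Hence $Bz\gg0$ unless $z=0$.

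For $h\in C^\theta(\overline Q)$, these are the classical $L_q$ theory [LSU, Theorem IV.9.1] and the maximum principle with Hopf's lemma [PW, Ch. 3]. The latter passes to solutions in $\mathbb W$ by approximating $Lz$ and comparing with the homogeneous equation.

A substitution reduces general $h$ to this case. Let $g\in\mathbb W$ solve $(L-h)g=h$, $g(0)=0$. Then
$$e^{g}L(e^{-g}w)=\partial_aw-d\Delta w+(c+2d\nabla g)\cdot\nabla w-d|\nabla g|^2w.\tag{4}$$
These coefficients lie in $C^\theta(\overline Q)$. Multiplication by $e^g$ is an automorphism of $\mathbb W$ that preserves initial values and both notions of positivity. All norms involved are bounded in terms of $|L|$.

**Krein–Rutman theorem** [A, Theorem 3.2]. Let $K$ be a compact linear operator on $E$ with $Ky\gg0$ whenever $y\ge0$, $y\neq0$. Then its spectral radius $r$ is positive and is an algebraically simple eigenvalue. It has an eigenvector $y\gg0$ and a strictly positive eigenfunctional $\ell$. No other eigenvalue has a nonnegative eigenvector.

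**Separation** (a consequence of [En, Theorem 6.1.23]). In a locally compact metric space, every neighbourhood of a compact component contains a compact open set containing that component.

## 3. Three lemmas

**Lemma 1 (principal eigenpair).** *For each $L\in\mathcal A$ there is exactly one pair $(\lambda,\phi)=(\lambda(L),\phi(L))\in\mathbb R\times\mathbb W_+$ with*
$$L\phi=0,\qquad\phi(0)=\lambda B\phi,\qquad\|\phi\|=1.$$
*It satisfies $\lambda>0$ and $\phi(a)\gg0$ for all $a\in[0,a_m]$. Moreover:*

(a) *$\lambda$ and $\phi$ are $C^1$ on $\mathcal A$.*

(b) *If $0\le k\in C(\overline Q)$ and $k\ne0$, then $\frac{d}{dt}\lambda(L+tk)>0$.*

(c) *If $0\le\mu<\lambda(L)$, then $z\mapsto(Lz,\,z(0)-\mu Bz)$ is an isomorphism $\mathbb W\to L_q(Q)\times E$ whose inverse preserves nonnegativity.*

*Proof.* By (E) and (P), the Krein–Rutman theorem applies to $K_Ly=BS_L(0,y)$. The first two equations say that $\phi=S_L(0,y)$ with $y=\lambda K_Ly$. This proves the first assertions, with $\lambda=1/r$ and $y=\phi(0)$.

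(a) Inversion is smooth, so $S_L$ and $K_L$ depend smoothly on $L$. Since $r$ is simple, $K_L-r$ is invertible on $\ker\ell$. The implicit function theorem therefore solves $K_{\tilde L}\tilde y=\tilde r\tilde y$, $\ell(\tilde y)=\ell(y)$ for $(\tilde r,\tilde y)$ as a $C^1$ function of $\tilde L$ near $L$. As $\tilde y\gg0$, this is the principal eigenpair of $K_{\tilde L}$. Now normalize $S_{\tilde L}(0,\tilde y)$.

(b) It suffices to consider $t=0$. Differentiating $(L+tk)S_{L+tk}(0,y)=0$ gives $\dot Ky=-BS_L(k\phi,0)$. Differentiating the eigenvalue equation and applying $\ell$ gives $\dot r\,\ell(y)=\ell(\dot Ky)$. This is negative by (P).

(c) The equations $Lz=f$, $z(0)-\mu Bz=y_0$ are equivalent to
$$z=S_L(f,z(0)),\qquad(1-\mu K_L)z(0)=y_0+\mu BS_L(f,0).$$
Since $\mu r<1$, the Neumann series gives the claim. ∎

For the heat operator $H=\partial_a-\Delta$ we have $\lambda(H)=1$. Indeed, by the normalization of $b$, $\phi(H)$ is $e^{-\sigma_1a}$ times a first Dirichlet eigenfunction.

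Call a map *compact* if it is continuous and sends bounded sets to relatively compact sets.

**Lemma 2 (fixed points).** *Let $\Phi:\mathbb W_+\to\mathbb W_+$ be compact with $\|\Phi(z)\|=1$ for all $z$. Put*
$$\Sigma=\{z\in\mathbb W_+:z=\|z\|\Phi(z)\}.$$
*Then the component $\Sigma_0$ of $0$ in $\Sigma$ is unbounded. If $\Phi$ extends to a $C^1$ map near $0\in\mathbb W$, then near $0$ the set $\Sigma$ is a $C^1$ arc $z(s)=s\Phi(0)+o(s)$, $0\le s<\varepsilon$.*

*Proof.* The set $\Sigma$ is closed, and its closed bounded subsets are compact. Suppose $\Sigma_0$ is bounded. By separation, some compact, relatively open set $N\subset\Sigma$ contains $0$. Choose $R>\max_N\|z\|$ and a continuous $\tau:\mathbb W_+\to[0,R]$ with $\tau=R$ on $N$ and $\tau=0$ on the closed set $\Sigma\setminus N$.

By Schauder's theorem, the map $z\mapsto\tau(z)\Phi(z)$ has a fixed point $z$ in $\mathbb W_+\cap\{\|z\|\le R\}$. Then $\|z\|=\tau(z)$, so $z\in\Sigma$. If $z\in N$, then $\|z\|=R$, contrary to the choice of $R$. If $z\notin N$, then $z=0\in N$. Both cases are impossible.

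For the local statement, apply the implicit function theorem to $z-s\Phi(z)=0$ at $(s,z)=(0,0)$, where the $z$-derivative is the identity. Let $z(s)$ be the resulting curve. For small $s\ge0$, the map $s\Phi$ is a contraction of a small closed ball and preserves its nonnegative part. Hence $z(s)\in\mathbb W_+$, $\|z(s)\|=s$ and $z(s)\in\Sigma$. Conversely, every small $z\in\Sigma$ solves the equation with $s=\|z\|$. ∎

**Lemma 3 (logistic equation).** *Fix $\beta>0$. For $L\in\mathcal A$ and $\mu\in\mathbb R$, the problem*
$$Lz+\beta z^2=0,\qquad z(0)=\mu Bz\tag{5}$$
*has a positive solution if and only if $\mu>\lambda(L)$. This solution $\Theta_\beta(L,\mu)$ is unique and is $C^1$ in $(L,\mu)$. It stays bounded in $\mathbb W$ when $|L|+\mu$ is bounded.*

*Proof. Necessity and uniqueness.* A positive solution $z$ is a multiple of $\phi(L+\beta z)$. So $z(0)\gg0$ and $\mu=\lambda(L+\beta z)>\lambda(L)$. If $\tilde z$ is also a positive solution, then $w=z-\tilde z$ satisfies
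$$(L+\beta z+\beta\tilde z)w=0,\qquad w(0)=\mu Bw.$$
Since $\mu<\lambda(L+\beta z+\beta\tilde z)$, Lemma 1(c) gives $w=0$.

*Smoothness.* Likewise $\mu<\lambda(L+2\beta z)$, so the linearization of (5) at $z$ is invertible and the implicit function theorem applies. The nearby solutions have initial value $\gg0$. They are positive by (P), applied with the quadratic term absorbed into the operator.

*Bound.* Let $z$ be a positive solution and $m=\max z(0)$. The constants below depend only on a bound for $|L|+\mu$ and on the fixed data. By (4), $w=e^gz$ is a classical solution in $Q$ of
$$\partial_aw-d\Delta w+(c+2d\nabla g)\cdot\nabla w=d|\nabla g|^2w-\beta e^{-g}w^2\le\varepsilon w(\omega-w)$$
for suitable constants $\varepsilon,\omega>0$. The function $\bar w(a)=\omega+m/(1+\varepsilon ma)$ satisfies $\bar w'\ge\varepsilon\bar w(\omega-\bar w)$ and dominates $w$ on the parabolic boundary. Hence $w\le\bar w$, and $z(0)=\mu Bz$ gives
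$$m\le C\int_0^{a_m}\bar w\,da=C\big(\omega a_m+\varepsilon^{-1}\log(1+\varepsilon ma_m)\big).$$
This bounds $m$, and therefore $\|z\|_\infty$. Now (E) and (3) give $\|z\|\le C+C\|z\|^{1-1/q}$, which bounds $\|z\|$.

*Existence.* The map $\Phi(z)=\phi(L+\beta z)$ is continuous from $C(\overline Q)$ to $\mathbb W$, hence compact on $\mathbb W_+$. Take $\Sigma_0$ from Lemma 2. Each nonzero $z\in\Sigma_0$ solves (5) with $\mu=\lambda(L+\beta z)$. This continuous function of $z$ equals $\lambda(L)$ at $0$. It is unbounded on $\Sigma_0$, by the bound just proved. Since $\Sigma_0$ is connected, it takes every value above $\lambda(L)$. ∎

In particular, $u_\eta=\Theta_{\alpha_1}(H,\eta)$ and $v_\xi=\Theta_{\beta_1}(H,\xi)$.

## 4. Proof of Theorem 1

For $v\in\mathbb W$ put
$$P(v)=\partial_a-(1+\gamma v)\Delta-2\gamma\nabla v\cdot\nabla+(\alpha_2v-\gamma\Delta v).$$
Its coefficients are continuous affine functions of $v$, and $P(v)\in\mathcal A$ when $1+\gamma v>0$ on $\overline Q$. The differential equation in (1) reads $(P(v)+\alpha_1u)u=0$.

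If $0\le u\in C(\overline Q)$, then $\lambda(H-\beta_2u)\le\lambda(H)=1<\xi$. By Lemmas 1 and 3, the maps
$$
V(u)=\Theta_{\beta_1}(H-\beta_2u,\xi),\qquad
(\Lambda(u),\Phi(u))=(\lambda,\phi)\big(P(V(u))+\alpha_1u\big)\tag{6}
$$
are therefore defined and $C^1$ on an open neighbourhood of the closed cone $C(\overline Q)_+$ in $C(\overline Q)$. Since $\mathbb W\hookrightarrow C(\overline Q)$ is compact, $\Phi$ satisfies all the hypotheses of Lemma 2.

Let $u$ and $v$ be positive. By Lemma 3, (2) holds exactly when $v=V(u)$. By Lemma 1, (1) then holds exactly when $u=\|u\|\Phi(u)$ and $\eta=\Lambda(u)$. Thus
$$\mathcal S=\Gamma(\Sigma\setminus\{0\}),\qquad\text{where }\ \Gamma(u)=(\Lambda(u),u,V(u)).$$
Put $p=\Gamma(0)$, so that $p=(\eta_0,0,v_\xi)$ with $\eta_0=\lambda(P(v_\xi))$. This is the value found in [W2].

The set $\Gamma(\Sigma)=\mathcal S\cup\{p\}$ is the graph of a $C^1$ map over the closed set $\Sigma$. It is therefore closed and homeomorphic to $\Sigma$. By Lemma 2, it is a $C^1$ arc near $p$, and $\|u\|$ is unbounded on the component of $p$. In particular $p\in\overline{\mathcal S}$. Since $\Lambda>0$, all three assertions follow. ∎

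## 5. The companion theorems

Set $\Theta_\beta(L,\mu)=0$ for $\mu\le\lambda(L)$. *This extension is continuous.* Indeed, let $(L_j,\mu_j)\to(L,\mu)$ with $\mu\le\lambda(L)$. The functions $z_j=\Theta_\beta(L_j,\mu_j)$ are bounded by Lemma 3. The identity $z_j=S_{L_j}(-\beta z_j^2,\mu_jBz_j)$ shows that they are relatively compact. Every limit point is a nonnegative solution of (5), hence zero.

Define
$$U(\eta,v)=\Theta_{\alpha_1}(P(v),\eta),\qquad M(\eta,v)=H+\beta_1v-\beta_2U(\eta,v).$$
For $\eta\ge1$ put $\kappa(\eta)=\lambda(M(\eta,0))=\lambda(H-\beta_2u_\eta)$, where $u_1=0$.

**Lemma 4.** *The function $\kappa$ is continuous, $\kappa(1)=1$, and $\kappa'<0$ on $(1,\infty)$. Moreover, $\kappa(\eta)\le C\eta^{-\beta_2/\alpha_1}$.*

*Proof.* The first two claims are clear. For $\eta>1$, the derivative $w=\partial_\eta u_\eta$ solves $(H+2\alpha_1u_\eta)w=0$, $w(0)-\eta Bw=Bu_\eta$. It is positive by Lemma 1(c), so $\kappa'<0$ by Lemma 1(b).

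Fix $\chi\in C_c^\infty(\Omega)$ with $\int\chi^2=1$. For $h\in C(\overline Q)$, let $\phi=\phi(H+h)$ and $f(a)=\int_\Omega\chi^2\log\phi(a)$. Integration by parts gives
$$f'=\int_\Omega\big(|\chi\nabla\log\phi-\nabla\chi|^2-|\nabla\chi|^2-\chi^2h\big)\ge-\int_\Omega|\nabla\chi|^2-\int_\Omega\chi^2h.$$
Put $\hat b=b/\|b\|_1$. Jensen's inequality, applied to $\phi(0)=\lambda(H+h)B\phi$, gives
$$f(0)\ge\log\big(\|b\|_1\lambda(H+h)\big)+\int_0^{a_m}\hat bf\,da.$$
Combining the two inequalities, we obtain
$$\log\lambda(H+h)\le C+I(h),\qquad I(h)=\int_0^{a_m}\hat b(a)\int_0^a\!\!\int_\Omega\chi^2h\,dx\,ds\,da,$$
with $C$ independent of $h$. Taking $h=\alpha_1u_\eta$ and $h=-\beta_2u_\eta$ gives
$$\log\eta\le C+\alpha_1I(u_\eta),\qquad\log\kappa(\eta)\le C-\beta_2I(u_\eta).$$
Eliminating $I(u_\eta)$ proves the estimate. ∎

**Theorem 2.** *Fix any $\xi\in(0,1)$, and let $\eta_1>1$ be the unique root of $\kappa(\eta_1)=\xi$. Then assertions 1–3 of Theorem 1 hold with $p=(\eta_1,u_{\eta_1},0)$.*

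In [W2, Theorem 2.3], $\xi$ is restricted to $(\delta,1)$, where $\delta=\lim_{\eta\to\infty}\kappa(\eta)$, and the continuum is not shown to be unbounded. Lemma 4 gives $\delta=0$, as conjectured in [W1, §2].

*Proof.* The maps (6) are still continuous on $C(\overline Q)$, so $\Sigma_0$ is unbounded by Lemma 2. Let $\rho(u)=\lambda(H-\beta_2u)$, and note that $\rho(0)=1>\xi$. As in Section 4, $\mathcal S=\Gamma(\Sigma\cap\{\rho<\xi\})$.

If $u\in\Sigma$ and $\rho(u)\ge\xi$, then $V(u)=0$. Hence $u=u_\eta$ with $1\le\eta\le\eta_1$, and $\rho(u)=\xi$ only for $\eta=\eta_1$. The closed sets
$$F_+=\Sigma_0\cap\{\rho\ge\xi\},\qquad F_-=\Sigma_0\cap\{\rho\le\xi\}$$
thus cover $\Sigma_0$ and share at most the point $u_{\eta_1}$. The set $F_+$ is bounded and contains $0$, so $F_-$ is unbounded. Since $\Sigma_0$ is connected, both sets contain $u_{\eta_1}$.

The set $F_-$ is connected. Otherwise, adding $F_+$ to the piece containing $u_{\eta_1}$ would disconnect $\Sigma_0$. Also $\mathcal S\cup\{p\}=\Gamma(\Sigma\cap\{\rho\le\xi\})$ is closed. This proves assertions 1 and 2.

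Near $(\eta,v)=(\eta_1,0)$, the function $U$ is positive and $C^1$. The coexistence states near $p$ are given by $u=U(\eta,v)$ and
$$v-s\,\phi(M(\eta,v))=0,\qquad\lambda(M(\eta,v))=\xi,$$
with $s>0$ small. At $(s,v,\eta)=(0,0,\eta_1)$, the derivative in $(v,\eta)$ is triangular, with diagonal entries the identity and $\kappa'(\eta_1)\ne0$. The implicit function theorem gives assertion 3. ∎

**Theorem 3** ([W2, Theorem 2.4]). *Fix $\eta>1$. Let $\mathcal T$ be the set of coexistence states $(\xi,u,v)$, and let $p=(\kappa(\eta),u_\eta,0)$. Near $p$, the set $\overline{\mathcal T}$ is a $C^1$ arc with endpoint $p$. Every other point of $\overline{\mathcal T}\setminus\mathcal T$ has the form $(\xi,0,v_\xi)$ with $\xi>1$ and $\eta_0(\xi)=\eta$. The component of $p$ in $\overline{\mathcal T}$ is unbounded or contains such a point.*

As in the proof in [W2, §5], the possible bifurcation points $(\xi,0,v_\xi)$ are identified by the equation $\eta_0(\xi)=\eta$. We do not claim that this equation has only one root.

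*Proof.* The map $v\mapsto\beta_1v-\beta_2U(\eta,v)$ is continuous and bounded on bounded sets from $\mathbb W_+$ to $\mathbb W$, hence compact into $C(\overline Q)$. It is also $C^1$ near $0\in\mathbb W$. So Lemma 2 applies to $v\mapsto\phi(M(\eta,v))$. Let $\Sigma$ and $\Sigma_0$ now refer to this map.

The set $O=\{v\in\Sigma:\lambda(P(v))<\eta\}$ is open in $\Sigma$ and contains $0$. The graph map
$$v\mapsto\big(\lambda(M(\eta,v)),\,U(\eta,v),\,v\big)$$
sends $0$ to $p$ and $O\setminus\{0\}$ onto $\mathcal T$. By Lemma 2, $O$ is an arc near $0$. Hence the graph map sends $\overline O$ homeomorphically onto $\overline{\mathcal T}$ and gives the arc at $p$.

If $v\in\overline O\setminus O$, then $\lambda(P(v))=\eta$ and $U(\eta,v)=0$. Thus $v=v_\xi$ with $\xi>1$ and $\eta_0(\xi)=\eta$.

Finally, suppose the component of $0$ in $\overline O$ is bounded and lies in $O$. Separation gives a compact set $N$ with $0\in N\subset O$ that is open in $\overline O$, hence in $O$, hence in $\Sigma$. Then $\Sigma_0\subset N$, contradicting Lemma 2. ∎
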